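\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\dimh{\dim_{\textup{H}}}
\def\bara{Bara\'{n}ski}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\bq{\mathbf q}
\def\bt{\mathbf t}
\def\EE{\mathbb E}
\def\ufh{\textup{\textbf{u.f.H}}}

\begin{document}
\title[Hausdorff measures of Bara\'nski carpets and sponges]{Gauge functions and the Hausdorff measure of Bara\'nski carpets and sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A78, 28A80}
\keywords{Hausdorff measure, gauge function, self-affine carpets, self-affine sponges, uniform fibres}

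\begin{abstract}
Qiu and Wang proved that the Hausdorff measure of a \bara\ carpet in its dimension is positive and finite if a uniform fibre condition holds, and infinite otherwise. We show that in the second case the measure is zero or non-$\sigma$-finite for \emph{every} gauge function. In any ambient dimension, a \bara\ sponge has positive and finite measure for some gauge only if it has for the power gauge. The dichotomy of Qiu and Wang extends to the sponges that carry a Bernoulli measure of full dimension, provided that an explicit resonance does not occur. For general sponges it is false: four maps of $\mathbb R^3$ generate a \bara\ sponge $K$ with $\dimh K=5/3$ and $\cH^{5/3}(K)=0$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

A self-similar set with the open set condition has positive and finite Hausdorff measure in its dimension. For self-affine sets this fails already for the carpets of Bedford \cite{B84} and McMullen \cite{M84}. Lalley and Gatzouras \cite{LG92} showed that the measure is positive and finite only when the fibres are uniform, and Peres \cite{P94} proved that otherwise such a carpet is not even $\sigma$-finite. For the carpets of \bara\ \cite{B07}, Qiu and Wang \cite[Theorem 1.1(a),(b)]{QW24} found a uniform fibre condition \ufh\ such that, with $s=\dimh K$,
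\begin{equation}\label{eQW}
0<\cH^s(K)<\infty\ \text{ if \ufh\ holds},\qquad \cH^s(K)=\infty\ \text{ otherwise}.
\end{equation}
This suggests two questions. When \ufh\ fails, can another gauge function give $K$ a positive and finite, or at least $\sigma$-finite, measure? And does the dichotomy hold in higher dimensions? The second question is left open in \cite[Section 1]{QW24}.

\vspace{0.2cm}

Let $d\ge2$. Cut each of the $d$ axes of $[0,1]^d$ into finitely many intervals, at least two, and choose a set $\cD$ of at least two of the resulting boxes. For $l\in\cD$ let $\psi_l$ be the affine map of $[0,1]^d$ onto $l$ whose linear part is a positive diagonal matrix. The attractor $K$ of $\{\psi_l\}_{l\in\cD}$ is a \emph{\bara\ sponge}, or a \emph{\bara\ carpet} if $d=2$. We always write $s=\dimh K$. A \emph{gauge} is a non-decreasing function $\varphi$ on $[0,\infty)$ which is positive on $(0,\infty)$ and has $\varphi(0)=\varphi(0+)=0$. The associated Hausdorff measure is $\cH^\varphi$.

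A \emph{maximizer} is a probability vector on $\cD$ whose self-affine measure has dimension $s$. Every carpet has one \cite{B07}, but Das and Simmons \cite{DS17} constructed sponges that have none. In Section \ref{sec2} we extend \ufh\ to sponges and divide the maximizers into \emph{uniform}, \emph{resonant} and \emph{unbalanced} ones. We call $K$ \emph{non-resonant} if it has no resonant maximizer. Resonance requires two Lyapunov exponents of a maximizer to coincide. It never occurs for carpets, nor for \emph{ordered} sponges, in which all the maps rank the axes by contraction in the same way (Lemma \ref{lnonres}).

\begin{theorem}\label{th1}
Let $K$ be a \bara\ sponge and $\varphi$ a gauge with $\cH^\varphi(K)>0$. Suppose that
\begin{enumerate}[\upshape(a)]
\item $\cH^\varphi(K)<\infty$, or
\item $K$ is non-resonant and $\sigma$-finite for $\cH^\varphi$.
\end{enumerate}
Then $K$ has a uniform maximizer, and
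$$
0<\liminf_{r\to0}\frac{\varphi(r)}{r^s}<\infty,\qquad \cH^\varphi(K)<\infty,\qquad 0<\cH^s(K)<\infty .
$$
If $K$ is non-resonant, it also satisfies \ufh.
\end{theorem}

No regularity is assumed of $\varphi$, and $K$ is not assumed to have a maximizer. In particular we obtain the following strengthening of \eqref{eQW}.

\begin{corollary}\label{cor1}
Let $K$ be a \bara\ carpet, or an ordered \bara\ sponge in any dimension. If \ufh\ holds, then $0<\cH^s(K)<\infty$. If \ufh\ fails, then for every gauge $\varphi$, either $\cH^\varphi(K)=0$ or $K$ is not $\sigma$-finite for $\cH^\varphi$.
\end{corollary}

The second alternative applies, for instance, to the ordered sponges without maximizers of \cite{DS17}. The next two theorems concern the dichotomy in higher dimensions.

\begin{theorem}\label{th2}
Let $K$ be a non-resonant \bara\ sponge that has a maximizer. Then either $0<\cH^s(K)<\infty$, or $K$ is not $\sigma$-finite for $\cH^s$. If \ufh\ fails, the second case occurs, and $K$ is not $\sigma$-finite even for the gauges $r^s\exp(-|\log r|^\beta)$, $0<\beta<1$.
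\end{theorem}

The hypothesis of non-resonance cannot be removed.

\begin{theorem}\label{th3}
For every $d\ge3$ there is a \bara\ sponge $K\subset\mathbb R^d$ which has a maximizer and satisfies $\cH^{\dimh K}(K)=0$. For $d=3$ one can take $\#\cD=4$ and $\dimh K=5/3$.
\end{theorem}

The closest earlier result in higher dimensions is again due to Qiu and Wang \cite{QW26}. They prove the dichotomy, with non-$\sigma$-finiteness, for Bedford--McMullen sets in $\mathbb R^d$ coded by subshifts with weak specification. There all maps have the same linear part, and the measure never vanishes. Their result contains Theorem \ref{th2} for Bedford--McMullen sponges; we do not treat subshifts. In the plane, \cite{P94,QW24} obtain infinite measure for a particular gauge smaller than those in Theorem \ref{th2}. General gauges for Bedford--McMullen carpets were first studied in \cite{P94}, and we claim no priority for that special case of Corollary \ref{cor1}. Sets that are null or non-$\sigma$-finite for every translation invariant measure were studied by Davies \cite{D71} and by Elekes and Keleti \cite{EK06}.

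Several of our tools are borrowed. The slowly decaying perturbation of a Bernoulli measure is the idea of Peres \cite{P94}, used also in \cite{QW24}, and a variable exponent $\beta$ as in Section \ref{sec4} appears in \cite{QW26}. The entropy $\cE$ of Section \ref{sec3} is a discrete form of the functional in \cite{DS17}. The use of exchangeability to study a finite Hausdorff measure goes back, as far as we know, to \cite{LG92}. The main new step is in Section \ref{sec5}. There $\sigma$-finiteness alone is shown to force regularity of the digit frequencies, by exchanging digits at stopping times and applying Baire's theorem.

\begin{remark}
Three points are not settled here. For a sponge without a maximizer, Theorem \ref{th1} shows that $\cH^s$ is zero or non-$\sigma$-finite on $K$, but we do not decide which. For resonant sponges we do not exclude an infinite $\sigma$-finite measure. For unordered sponges with $d\ge3$ we do not know whether \ufh\ implies $\cH^s(K)<\infty$.
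\end{remark}

Section \ref{sec2} contains the definitions and Section \ref{sec3} the preliminary lemmas. Section \ref{sec4} treats unbalanced maximizers, and Section \ref{sec5} digit frequencies. Theorems \ref{th1} and \ref{th2} and Corollary \ref{cor1} are proved in Section \ref{sec6}. Theorem \ref{th3} is proved in Section \ref{sec7}, which needs only Section \ref{sec2} and Subsection \ref{sec3.2}.

\section{Conditions}\label{sec2}

Logarithms are to base $2$. We call the elements of $\cD$ \emph{digits}. For an axis $i$, let $2^{-\chi_i(l)}$ be the length of the box $l$ along that axis. We merge axes for which the functions $\chi_i$ coincide on $\cD$, call the resulting classes \emph{directions}, and number them $1,\dots,m$. The projection $l_i$ of $l$ to direction $i$ is the $i$th \emph{entry} of $l$. Thus $\chi_1,\dots,\chi_m$ are \emph{distinct} functions on $\cD$, and $\chi_i(l)$ depends only on $l_i$. Their values lie in an interval $[\chi_-,\chi_+]\subset(0,\infty)$. The sponge is \emph{ordered} if, after renumbering, $\chi_1\le\dots\le\chi_m$ on $\cD$. For a set $I$ of directions put $l_I=(l_i)_{i\in I}$.

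Let $\cP$ be the simplex of probability vectors on $\cD$. For $p\in\cP$ we write $p(l_I)$ and $p(l_i\mid l_I)$ for marginal and conditional probabilities, and $H_I(p)$ for the entropy of the $I$-marginal. For $v\in\mathbb R^{\cD}$ put $\chi_i(v)=\sum_lv(l)\chi_i(l)$. Define
$$
g(p)=\int_0^\infty H_{\{i\,:\,u\chi_i(p)\le1\}}(p)\,du .
$$

\begin{proposition}[{\cite[Section 2.2]{DS17}, \cite[Theorem A]{B07}}]\label{pdim}
The self-affine measure on $K$ with weights $p$ has Hausdorff dimension $g(p)$. In particular $g\le s$ on $\cP$. If $d=2$, then $\max g=s$.
\end{proposition}

So the maximizers are the solutions of $g(p)=s$. Given an ordering $\sigma$ of the directions, let $P_i$ be the set of directions that precede $i$, and put
$$
\theta_i^\sigma(p)=\frac{H_{P_i\cup\{i\}}(p)-H_{P_i}(p)}{\chi_i(p)},\qquad g_\sigma(p)=\sum_{i=1}^m\theta_i^\sigma(p).
$$
We say that $\sigma$ is \emph{adapted} to $p$ if $\chi_i(p)$ is non-decreasing along $\sigma$. We say that $K$ has \emph{uniform $\sigma$-fibres} if there are $\vartheta_1,\dots,\vartheta_m\ge0$ such that
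\begin{equation}\label{eunif}
\sum_{e\in\{l'_i\,:\ l'\in\cD,\ l'_{P_i}=l_{P_i}\}}2^{-\vartheta_i\chi_i(e)}=1\qquad\text{for all }i\text{ and all }l\in\cD .
\end{equation}
Our uniform fibre condition is
\begin{equation}\tag{\ufh}
\begin{gathered}
K\text{ has a maximizer, and }K\text{ has uniform }\sigma\text{-fibres}\\
\text{whenever }\sigma\text{ is adapted to a maximizer.}
\end{gathered}
\end{equation}
For $d=m=2$ the two orderings give the uniform vertical and horizontal fibres of \cite{QW24}, and \ufh\ is the condition of the same name there.

Let $p$ be a maximizer and $\sigma$ an adapted ordering. Put $\theta_i=\theta_i^\sigma(p)$ and
\begin{equation}\label{exi}
\xi_i(l)=-\log p(l_i\mid l_{P_i})-\theta_i\chi_i(l),\qquad l\in\cD .
\end{equation}
By Lemma \ref{lmax} below, these are finite and do not depend on the choice of $\sigma$, and $\sum_i\theta_i=s$. Each $\xi_i$ has mean zero under $p$. We call $p$
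\begin{itemize}
\item \emph{uniform} if $\xi_i\equiv0$ for every $i$;
\item \emph{resonant} if it is not uniform, but $\sum_{i:\chi_i(p)=c}\xi_i\equiv0$ for every $c>0$;
\item \emph{unbalanced} otherwise.
\end{itemize}

\section{Observations on the function $g$ and approximate cubes}\label{sec3}

\subsection{Maximizers}

\begin{lemma}\label{lmax}
\begin{enumerate}[\upshape(a)]
\item We have $g_\sigma(p)\le g(p)$, with equality if $\sigma$ is adapted to $p$. In particular $g$ is continuous.
\item The maximizers form a compact set, and each has $p(l)>0$ for all $l$.
\item For a maximizer $p$, the numbers $p(l_i\mid l_{P_i})$ are the same for all adapted orderings.
\item If $\sigma$ is adapted to a maximizer $p$, then $p$ is uniform if and only if $K$ has uniform $\sigma$-fibres. There are at most $m!$ uniform maximizers.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Conditioning reduces entropy, so $H_I\ge\sum_{i\in I}(H_{P_i\cup\{i\}}-H_{P_i})$, with equality if $I$ is an initial segment of $\sigma$. Integrate this in the definition of $g$.

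(b) Compactness follows from (a). Suppose that $p(l)=0$, and number the directions along an adapted ordering $\sigma$. With $1/\chi_{m+1}=0$,
$$
g_\sigma=\sum_{i=1}^m\Big(\frac1{\chi_i}-\frac1{\chi_{i+1}}\Big)H_{\{1,\dots,i\}} .
$$
At $p$ the coefficients are non-negative and the last is positive. Replace $p$ by $(1-\epsilon)p+\epsilon\delta_l$. The coefficients change by $O(\epsilon)$, each entropy drops by at most $O(\epsilon)$ by concavity, and the last entropy grows by $\epsilon\log(1/\epsilon)-O(\epsilon)$. So $g_\sigma>s$ for small $\epsilon$, which is impossible.

(c) It suffices to compare adapted orderings $\sigma,\sigma'$ that differ by exchanging two neighbours $i,j$ with $\chi_i(p)=\chi_j(p)$. Let $P$ be the set of directions before both. Then
$$
g_\sigma-g_{\sigma'}=\pm\big(H_{P\cup\{i\}}+H_{P\cup\{j\}}-H_{P\cup\{i,j\}}-H_P\big)\Big(\frac1{\chi_i}-\frac1{\chi_j}\Big).
$$
Both $g_\sigma$ and $g_{\sigma'}$ are maximal at the interior point $p$, so this product has zero derivative there. The linear form $\chi_i-\chi_j$ is non-zero and vanishes at $p$, so it is not constant on $\cP$. Hence the second factor vanishes at $p$ with non-zero derivative, and the first factor must vanish at $p$. This says that $l_i$ and $l_j$ are independent under $p$ given $l_P$, and (c) follows.

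(d) If $p$ is uniform, \eqref{eunif} holds with $\vartheta_i=\theta_i$. Conversely, \eqref{eunif} determines the $\vartheta_i$ and defines a probability vector
\begin{equation}\label{epstar}
p^*(l)=2^{-\sum_i\vartheta_i\chi_i(l)},\qquad\text{with}\quad p^*(l_i\mid l_{P_i})=2^{-\vartheta_i\chi_i(l)} .
\end{equation}
Gibbs' inequality gives $\theta_i^\sigma(p)\le\vartheta_i$, with equality for all $i$ only if $p=p^*$. Since $s=g_\sigma(p)\le\sum_i\vartheta_i=g_\sigma(p^*)\le s$, we get $p=p^*$, and $p$ is uniform. Each $\sigma$ gives at most one $p^*$.
\end{proof}

Thus \ufh\ says that maximizers exist and are all uniform.

\begin{lemma}\label{lnonres}
\bara\ carpets and ordered \bara\ sponges are non-resonant.
\end{lemma}

\begin{proof}
A maximizer $p$ with distinct values $\chi_i(p)$ is not resonant. In an ordered sponge these values are distinct, because the functions $\chi_i$ are distinct and $p$ has full support. It remains to consider $m=2$ and $\chi_1(p)=\chi_2(p)$. By Lemma \ref{lmax}(c), $l_1$ and $l_2$ are independent, and $\xi_i$ is a function of $l_i$. So $\xi_1+\xi_2\equiv0$ forces both to be constant, hence zero.
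\end{proof}

\subsection{Approximate cubes}\label{sec3.2}
Let $\Sigma=\cD^{\mathbb N}$, let $\Pi:\Sigma\to K$ be the coding map, and let $\mu_p=p^{\mathbb N}$. For $x\in\Sigma$ and $b\in\mathbb N$ put
$$
B_i(x,n)=\sum_{k\le n}\chi_i(x_k),\qquad t_i(x,b)=\min\{n:B_i(x,n)\ge b\}.
$$
Then $b/\chi_+\le t_i\le b/\chi_-+1$, and $n\le t_i$ if and only if $B_i(x,n-1)<b$. The \emph{approximate cube} of level $b$ at $x$ is
$$
Q_b(x)=\{y\in\Sigma:(y_n)_i=(x_n)_i\text{ for all }i\text{ and all }n\le t_i(x,b)\}.
$$
These cubes form nested clopen partitions $\cQ_b$ of $\Sigma$. For a gauge $\varphi$ write $\varphi_b=\varphi(2^{-b})$, and define a Borel regular measure on $\Sigma$ by
$$
\cM^\varphi(E)=\lim_{N\to\infty}\inf\Big\{\sum_k\varphi_{b_k}:E\subset\bigcup_kQ_k,\ Q_k\in\cQ_{b_k},\ b_k\ge N\Big\}.
$$
We write $\cM^\alpha$ when $\varphi(r)=r^\alpha$. A \emph{Frostman measure} for $\varphi$ is a Borel probability measure $\nu$ on $\Sigma$ such that, for some $C$, we have $\nu(Q)\le C\varphi_b$ for all $b$ and all $Q\in\cQ_b$. Part (b) of the next lemma is the density theorem of Rogers and Taylor \cite{RT61}.

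\begin{lemma}\label{ldens}
\begin{enumerate}[\upshape(a)]
\item $K$ is null, of finite measure or $\sigma$-finite for $\cH^\varphi$ if and only if $\Sigma$ has the same property for $\cM^\varphi$.
\item Let $\nu$ be a finite Borel measure, $E$ a Borel set and $\lambda>0$, and put $\Theta(x)=\limsup_b\nu(Q_b(x))/\varphi_b$. If $\Theta\le\lambda$ on $E$, then $\nu(E)\le\lambda\cM^\varphi(E)$. If $\Theta\ge\lambda$ on $E$, then $\nu(E)\ge\lambda\cM^\varphi(E)$.
\item If $\nu\ne0$ and $\Theta=0$ $\nu$-almost everywhere, then $\cM^\varphi$ is not $\sigma$-finite.
\item If $0<\cM^\varphi(E)<\infty$, then $\limsup_b\cM^\varphi(E\cap Q_b(x))/\varphi_b<2$ for $\cM^\varphi$-almost every $x\in E$, and $E$ carries a Frostman measure. Every Frostman measure is absolutely continuous with respect to $\cM^\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The entries that define $Q\in\cQ_b$ determine a box containing $\Pi(Q)$, with sides in $[2^{-b-\chi_+},2^{-b}]$. The boxes of one level have disjoint interiors. Each is a union of boundedly many sets of diameter at most $2^{-b}$, and a set with diameter in $[2^{-b},2^{1-b})$ meets boundedly many of them. Hence $\cH^\varphi(\Pi E)\le C\cM^\varphi(E)$ for $E\subset\Sigma$, and $\cM^\varphi(\Pi^{-1}A)\le C\cH^\varphi(A)$ for $A\subset K$.

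(b) For the first claim take $\lambda'>\lambda$. The set $E_N$ of $x\in E$ with $\nu(Q_b(x))\le\lambda'\varphi_b$ for all $b\ge N$ satisfies $\nu(E_N)\le\lambda'\cM^\varphi(E_N)$, and $E_N\uparrow E$. For the second take $\lambda'<\lambda$ and an open set $O\supset E$. For $x\in E$ choose the least $b\ge N$ with $Q_b(x)\subset O$ and $\nu(Q_b(x))>\lambda'\varphi_b$. The chosen cubes form a disjoint cover of $E$, so $\lambda'\cM^\varphi(E)\le\nu(O)$.

(c) By (b), every set of finite $\cM^\varphi$-measure is $\nu$-null.

(d) Apply (b) to $\nu=\cM^\varphi|_E$. The set $A=\{x\in E:\Theta\ge2\}$ has $\cM^\varphi(A)\ge2\cM^\varphi(A)$, so it is null. Now restrict $\nu$ to a subset of positive measure on which $\nu(Q_b(x))\le2\varphi_b$ for all $b\ge N$, and normalize. The last claim follows from (b).
\end{proof}

\subsection{Entropy at a given level}
For a sequence $\bq=(q_n)$ in $\cP$ and $\bt=(t_1,\dots,t_m)\in[0,\infty)^m$, put
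$$
\cE(\bq;\bt)=\sum_{n\ge1}H_{\{i\,:\,n\le t_i\}}(q_n).
$$
Moving $\bt$ by a distance $r$ changes this by $O(r+1)$. Define $B_i(\bq,n)=\sum_{k\le n}\chi_i(q_k)$, define $t_i(\bq,b)$ from $B_i$ as before, and let $\cE(\bq,b)=\cE(\bq;\bt(\bq,b))$. For the constant sequence $p$,
\begin{equation}\label{econst}
\cE(p,b)=g(p)\,b+O(1).
\end{equation}

\begin{lemma}\label{lprod}
Suppose that $\inf_{n,l}q_n(l)>0$, and let $\nu=\prod_nq_n$. For $\nu$-almost every $x$,
$$
-\log\nu(Q_b(x))=\cE(\bq,b)+O(b^{2/3}).
$$
\end{lemma}

\begin{proof}
By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely the $N$th partial sums of $\chi_i(x_n)-\chi_i(q_n)$ and of $-\log q_n((x_n)_I)-H_I(q_n)$ are $O(N^{2/3})$, for all $i$ and $I$. The first bound gives $t_i(x,b)=t_i(\bq,b)+O(b^{2/3})$. We have $\nu(Q_b(x))=\prod_nq_n((x_n)_{I_n})$, where $I_n=\{i:n\le t_i(x,b)\}$. The $n$ with $I_n\neq\emptyset$ split into at most $m$ intervals on which $I_n$ is constant, so the second bound finishes the proof.
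\end{proof}

Divide $\mathbb N$ into the blocks $V_k=((k-1)^2,k^2]$. For $x\in\Sigma$ and $n\in V_k$, let $q^x_n\in\cP$ be the vector of frequencies of the digits of $x$ in $V_k$. Put $\bq^x=(q^x_n)$.

\begin{lemma}\label{ltypes}
Let $\nu$ be a Frostman measure for $\varphi$. For $\nu$-almost every $x$ and all large $b$,
$$
-\log\varphi_b\le\cE(\bq^x,b)+b^{2/3}.
$$
\end{lemma}

\begin{proof}
Only the first $O(\sqrt b)$ blocks matter at level $b$, and on them $\bq^x$ has $2^{O(\sqrt b\log b)}$ possible values. Fix one such value $\bq$, and consider the $x$ that produce it. Since $B_i(x,\cdot)$ and $B_i(\bq,\cdot)$ agree at the ends of blocks, $t_i(x,b)$ lies in the block $V_{k_i}$ that contains $t_i(\bq,b)$.

The cube $Q_b(x)$ is determined by the digits in the blocks $V_{k_i}$, together with the words $((x_n)_I)_{n\in V_k}$ in the other blocks, where $I=\{i:k<k_i\}$. Such a word has prescribed frequencies, so there are at most $2^{\#V_k\,H_I(q_{k^2})}$ choices for it. Hence these $x$ lie in at most $2^{\cE(\bq,b)+O(\sqrt b)}$ cubes of level $b$. It follows that the inequality fails at level $b$ on a set of $\nu$-measure at most $C2^{O(\sqrt b\log b)-b^{2/3}}$. This is summable in $b$.
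\end{proof}

\section{Perturbing an unbalanced maximizer}\label{sec4}

The next proposition applies to every sequence that stays near an unbalanced maximizer. This flexibility is what allows us to treat arbitrary gauges.

\begin{proposition}\label{ppert}
Let $p$ be an unbalanced maximizer and $2/3\le\beta_0<1$. There are $\beta\in(\beta_0,1)$ and $c,\epsilon>0$ with the following property. If $\limsup_n|q_n-p|\le\epsilon$, then there is a probability measure $\nu'$ on $\Sigma$ such that, for $\nu'$-almost every $x$ and all large $b$,
$$
-\log\nu'(Q_b(x))\ge\cE(\bq,b)+cb^\beta .
$$
\end{proposition}

\begin{proof}
Put $\zeta=\sum_i\chi_i(p)^{-\beta}\xi_i$. Since $p$ is unbalanced, for some digit $l$ the value $\zeta(l)$ is a non-trivial exponential sum in $\beta$, and so has finitely many real zeros. Fix $\beta\in(\beta_0,1)$ with $\zeta\not\equiv0$. As $\zeta$ has mean zero under $p$, it is not constant. So there is $v\in\mathbb R^{\cD}$ with $\sum_lv(l)=0$ and $\langle v,\zeta\rangle>0$.

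Let $q'_n=q_n+n^{\beta-1}v$ for large $n$, and $q'_n=p$ for the remaining $n$, so that $|q_n'-p|\le2\epsilon$ for all $n$. In what follows $\epsilon$ is small, $b$ is large depending on $\bq$ and $\epsilon$, and the implied constants depend on neither. Write
$$
T_i=b/\chi_i(p),\qquad t_i=t_i(\bq,b),\qquad t_i'=t_i(\bq',b).
$$
Both $t_i$ and $t_i'$ equal $T_i+O(\epsilon b)$. Hence $B_i(\bq',t_i)-B_i(\bq,t_i)=\chi_i(v)T_i^\beta/\beta+O(\epsilon b^\beta)$. Between $t_i$ and $t_i'$ the increments of $B_i(\bq',\cdot)$ are $\chi_i(p)+O(\epsilon)$. Therefore
\begin{equation}\label{eshift}
t_i'-t_i=-\frac{\chi_i(v)}{\chi_i(p)}\,\frac{T_i^\beta}{\beta}+O(\epsilon b^\beta).
\end{equation}

First move $\bt$ to $\bt'$ by unit steps, one coordinate at a time. A step in coordinate $i$ changes $\cE(\bq;\cdot)$ by $\pm(H_{I\cup\{i\}}(q_n)-H_I(q_n))$ for some $n=T_i+O(\epsilon b)$. Here $I$ contains every $j$ with $\chi_j(p)<\chi_i(p)$ and no $j$ with $\chi_j(p)>\chi_i(p)$. So $I=P_i$ for an adapted ordering, and by Lemma \ref{lmax}(c) the change is $\pm\theta_i\chi_i(p)+O(\epsilon)$. With \eqref{eshift} we get
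\begin{equation}\label{estep1}
\cE(\bq;\bt')-\cE(\bq;\bt)=-\sum_i\theta_i\chi_i(v)\frac{T_i^\beta}\beta+O(\epsilon b^\beta).
\end{equation}

Next replace $\bq$ by $\bq'$. For large $n$,
$$
H_I(q_n')-H_I(q_n)=n^{\beta-1}\Big(-\sum_lv(l)\log p(l_I)+O(\epsilon)\Big).
$$
We sum this with $I=\{i:n\le t_i'\}$. Using $I=\{i:n\le T_i\}$ instead affects $O(\epsilon b)$ terms, each of size $O(b^{\beta-1})$. The latter set is an initial segment of an adapted ordering, so $-\log p(l_I)=\sum_{i\in I}(\xi_i+\theta_i\chi_i)(l)$ by \eqref{exi}. Thus
\begin{equation}\label{estep2}
\cE(\bq';\bt')-\cE(\bq;\bt')=\sum_i\big(\langle v,\xi_i\rangle+\theta_i\chi_i(v)\big)\frac{T_i^\beta}\beta+O(\epsilon b^\beta).
\end{equation}
Adding \eqref{estep1} and \eqref{estep2} gives
$$
\cE(\bq',b)-\cE(\bq,b)=\big(\langle v,\zeta\rangle/\beta+O(\epsilon)\big)b^\beta .
$$
Fix $\epsilon$ small and apply Lemma \ref{lprod} to $\nu'=\prod_nq'_n$.
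\end{proof}

\section{Digit frequencies under a $\sigma$-finite Hausdorff measure}\label{sec5}

Throughout this section $\varphi$ is a gauge for which $\cM=\cM^\varphi$ is $\sigma$-finite on $\Sigma$, and $\nu$ is a Frostman measure for $\varphi$. Let $\varrho_n(x)\in\cP$ be the vector of frequencies of the first $n$ digits of $x$, and put
$$
G_p=\{x\in\Sigma:\varrho_n(x)\to p\}.
$$
Our aim is the following statement, which holds for every \bara\ sponge.

\begin{proposition}\label{pfreq}
$\cM$-almost every point lies in $G_p$ for some uniform or resonant maximizer $p$.
\end{proposition}

\subsection{Exchanges}
Fix a set $I$ of directions and a direction $i\notin I$, and put $J=I\cup\{i\}$. At time $n$, sort the directions by increasing $B_j(x,n-1)$, breaking ties by index. Let $\Omega_n$ be the event that the directions before $i$ are exactly those in $I$. Given $u\in\mathbb N$ and $n>u$, let $\cF_n$ be the finite $\sigma$-algebra generated by
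$$
(x_k)_J\quad(u<k<n),\qquad (x_n)_I,\qquad \Omega_k\quad(u<k\le n).
$$
These $\sigma$-algebras increase with $n$. An \emph{exchange on the interval $(u,z]$} is a map $S:\Sigma\to\Sigma$ of one of two kinds.
\begin{enumerate}[(E1)]
\item $S$ interchanges the digits $x_{u+1}$ and $x_z$.
\item For some pair $(I,i)$, $\tau$ is an $(\cF_n)$-stopping time with values in $(u,z)\cup\{\infty\}$ such that $\{\tau=n\}\subset\Omega_n$ for finite $n$. The map $S$ interchanges $x_\tau$ and $x_z$ if $\tau<\infty$ and $(x_\tau)_I=(x_z)_I$. Otherwise $Sx=x$.
\end{enumerate}
In (E2) the event $\{\tau=n\}$ depends only on $x_1,\dots,x_{n-1}$ and $(x_n)_I$, so $\tau\circ S=\tau$. Thus every exchange is a continuous involution. We write $S\nu$ for the image measure and $\|\cdot\|$ for the total variation norm.

\begin{lemma}\label{lbaire}
Let $\eta(N)$ be the supremum of $\|S\nu-\nu\|$ over all exchanges $S$ on intervals $(u,z]$ with $u\ge N$. Then $\eta(N)\to0$.
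\end{lemma}

\begin{proof}
Suppose not. Then there are $\eta>0$ and exchanges $S_k$ on intervals $(u_k,z_k]$ with $\|S_k\nu-\nu\|\ge\eta$ and $u_{k+1}\ge(\chi_+/\chi_-+1)z_k$. The action of $S_k$ is determined by the digits in its own interval and the numbers $B_j(x,u_k)$. The other exchanges alter neither, so the $S_k$ commute. For $\omega\in(\mathbb Z/2)^{\mathbb N}$ put $T_\omega=\prod_kS_k^{\omega_k}$. Then $T_\omega T_{\omega'}=T_{\omega+\omega'}$, and $(\omega,x)\mapsto T_\omega x$ is continuous.

\vspace{0.1cm}
\emph{Claim. For $Q\in\cQ_b$, the set $T_\omega Q$ meets a bounded number of cubes of level $b$.}
\vspace{0.1cm}

Let $y\in Q$ and $x=T_\omega y$. The numbers $t_j=t_j(y,b)$ and the entries $(y_n)_j$, $n\le t_j$, are determined by $Q$. We first show that there are boundedly many possibilities for the entries $(x_n)_j$, $n\le t_j$.

All digits of $y$ up to $\min_jt_j$ are known, so $x$ is known on the intervals with $z_k\le\min_jt_j$. The intervals with $u_k\ge\max_jt_j$ play no role. Since $\max_jt_j\le(\chi_+/\chi_-+1)\min_jt_j$, at most one interval $(u_k,z_k]$ remains. On it $x$ and $y$ differ in at most two positions. It suffices to show that these positions are determined by $Q$ whenever the difference affects the entries in question. This is clear for (E1).

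For (E2) the positions are $\tau=\tau(y)$ and $z_k>\tau$, and only entries in directions outside $I$ change. So we may assume that $\tau\le t_j$ for some $j\notin I$. As $y\in\Omega_\tau$, we have $B_i(y,\tau-1)\le B_j(y,\tau-1)<b$, that is, $\tau\le t_i$.

Now let $u_k<n\le t_i$. For each direction $j$, either $n\le t_j$ and $B_j(y,n-1)$ is known, or $B_j(y,n-1)\ge b>B_i(y,n-1)$. So $Q$ determines whether $y\in\Omega_n$. If $y\notin\Omega_n$, then $\tau\ne n$. If $y\in\Omega_n$, then $n\le t_j$ for all $j\in J$, so $Q$ determines the atom of $\cF_n$ containing $y$, and hence whether $\tau=n$. Thus $Q$ determines $\tau$.

Finally $|B_j(x,n)-B_j(y,n)|\le\chi_+$ for all $n$, so $t_j(x,b)\le t_j+\lceil\chi_+/\chi_-\rceil$. A bounded number of further entries therefore determines $Q_b(x)$. This proves the claim.

\vspace{0.1cm}
Since $T_\omega^{-1}=T_\omega$, the claim shows that each $T_\omega\nu$ is a Frostman measure. So it has a density in $L^1(\cM)$, and this space is separable because $\cM$ is $\sigma$-finite. Hence $(\mathbb Z/2)^{\mathbb N}$ is covered by countably many sets of the form
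$$
\{\omega:\|T_\omega\nu-T_{\omega_0}\nu\|\le\eta/3\}.
$$
These are closed, since the norm is a supremum over continuous test functions. By Baire's theorem one of them has interior. It then contains two points $\omega,\omega'$ that differ in a single coordinate $k$, and
$$
\|S_k\nu-\nu\|=\|T_{\omega'}\nu-T_\omega\nu\|\le2\eta/3 .
$$
This is a contradiction.
\end{proof}

\subsection{Convergence of the frequencies}

\begin{lemma}\label{lL2}
The vectors $\varrho_n(x)$ converge in $L^2(\nu)$ to a limit $p^x$, and $p^x$ is a maximizer for $\nu$-almost every $x$.
\end{lemma}

\begin{proof}
Fix a digit $l$. By Lemma \ref{lbaire} for exchanges of kind (E1), $\nu(x_a=x_{a'}=l)$ tends to a limit $L$ as $a,a'\to\infty$ with $a\ne a'$. Hence $\int\varrho_n(l)\varrho_{n'}(l)\,d\nu\to L$ as $n,n'\to\infty$, and $(\varrho_n(l))$ is Cauchy in $L^2(\nu)$.

If $\varphi_b\ge2^{-s'b}$ for some $s'<s$ and all large $b$, then $\cM^{s'}$ would be $\sigma$-finite, contradicting $\dimh K=s$. So there are levels $b_k\to\infty$ with $-\log\varphi_{b_k}\ge(s-o(1))b_k$. After passing to a subsequence, almost every $x$ satisfies $\varrho_{\lfloor rb_k\rfloor}(x)\to p^x$ for every rational $r>0$. Since $n\varrho_n$ is Lipschitz in $n$, for such $x$ and every $C$ we have
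$$
\sum_{n\le N}q^x_n=Np^x+o(b_k)\qquad\text{uniformly for }N\le Cb_k .
$$
Thus $t_i(\bq^x,b_k)=b_k/\chi_i(p^x)+o(b_k)$. The points $b_k/\chi_i(p^x)$ cut out finitely many intervals, and on each the average of $q_n^x$ tends to $p^x$. By concavity of $H_I$ we get $\cE(\bq^x,b_k)\le(g(p^x)+o(1))b_k$. Lemma \ref{ltypes} now gives $g(p^x)\ge s$.
\end{proof}

\begin{lemma}\label{lblocks}
There are $C,\epsilon_0>0$, depending only on the sponge, with the following property. Let $p$ be a maximizer and $0<\epsilon\le\epsilon_0$. If $|p^x-p|\le\epsilon^2$ for $\nu$-almost every $x$, then $\limsup_n|q^x_n-p|\le C\epsilon$ for $\nu$-almost every $x$.
\end{lemma}

\begin{proof}
By Lemma \ref{lmax}(b), the entries of $p$ are bounded below uniformly over all maximizers. Fix a digit $l$ and a pair $(I,i)$, with $J$ and $\Omega_n$ as above. For $c\in\cD$ let $p(l\mid c_I)$ be the $p$-probability of the digit $l$ given that the $I$-entries equal $c_I$. Put
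$$
f(c)=p(l\mid c_J)-p(l\mid c_I),\qquad Y_n=Y_n^{I,i}=\mathbf 1_{\Omega_n}f(x_n).
$$
Then $f(c)$ depends only on $c_J$, and
\begin{equation}\label{efzero}
\sum_{c\,:\,c_I=c'_I}p(c)f(c)=0\qquad\text{for every }c'\in\cD .
\end{equation}
At time $n$, the pairs $(I,i)$ for which $\Omega_n$ occurs form a chain from the empty set to the set of all directions. So the following sum telescopes:
\begin{equation}\label{etel}
\sum_{(I,i)}Y_n^{I,i}=\mathbf 1_{\{x_n=l\}}-p(l).
\end{equation}

Fix $u$. For $n>u$ let $Z_n=\EE_\nu[Y_n\mid\cF_n]$, taken to be zero on null atoms. It vanishes outside $\Omega_n$. Let $\tau$ be the first $n>u$ with $|Z_n|>\epsilon$. For $z>w>u$ define
$$
\Psi_z=\mathbf 1_{\{\tau\le w,\ (x_z)_I=(x_\tau)_I\}}\,\operatorname{sgn}(Z_\tau)\,\frac{f(x_\tau)-f(x_z)}{p((x_\tau)_I)} .
$$
Let $S$ be the exchange of kind (E2) on $(u,z]$ whose stopping time is $\tau$ if $\tau\le w$, and $\infty$ otherwise. Then $\Psi_z\circ S=-\Psi_z$. Hence $|\int\Psi_z\,d\nu|\le C\eta(u)$.

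Average over $w<z\le N$ and let $N\to\infty$. By Lemma \ref{lL2}, the averages of $\Psi_z$ converge in $L^1(\nu)$ to
$$
\mathbf 1_{\{\tau\le w\}}\operatorname{sgn}(Z_\tau)\sum_{c\,:\,c_I=(x_\tau)_I}p^x(c)\,\frac{f(x_\tau)-f(c)}{p(c_I)} .
$$
By \eqref{efzero} and the hypothesis, the sum over $c$ equals $f(x_\tau)+O(\epsilon^2)$. Moreover
$$
\int_{\{\tau\le w\}}\operatorname{sgn}(Z_\tau)f(x_\tau)\,d\nu=\int_{\{\tau\le w\}}|Z_\tau|\,d\nu\ge\epsilon\,\nu(\tau\le w).
$$
If $\epsilon_0$ is small, we conclude that $\frac\epsilon2\nu(\tau\le w)\le C\eta(u)$. Letting $w\to\infty$ gives $\nu(\tau<\infty)\le2C\eta(u)/\epsilon$.

The variable $Y_n$ is $\cF_{n+1}$-measurable, so the $Y_n-Z_n$ are bounded martingale differences. By Azuma's inequality and the Borel--Cantelli lemma, their averages over the blocks $V_k$ tend to zero almost surely. On $\{\tau=\infty\}$, the averages of $Y_n$ over $V_k$ are therefore at most $\epsilon+o(1)$ in absolute value. Summing over $(I,i)$ and using \eqref{etel} for each $l$, we obtain the conclusion outside a set of measure $O(\eta(u)/\epsilon)$. Now let $u\to\infty$.
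\end{proof}

\begin{proof}[Proof of Proposition \ref{pfreq}]
The exceptional set is Borel. If it is not null, then by $\sigma$-finiteness and Lemma \ref{ldens}(d) it carries a Frostman measure $\nu$. Normalized restrictions of $\nu$ are again Frostman measures, with the same limit $p^x$.

For $\epsilon\le\epsilon_0$, cover the set of maximizers by finitely many balls of radius $\epsilon^2$ centred at maximizers. Apply Lemma \ref{lblocks} to the restriction of $\nu$ to each set $\{x:p^x\text{ lies in a given ball}\}$ of positive measure. Letting $\epsilon\to0$ along a sequence, we find that $q^x_n\to p^x$ for $\nu$-almost every $x$. In particular $x\in G_{p^x}$.

Choose such an $x$ in the exceptional set, for which also $p^x$ is a maximizer and the conclusion of Lemma \ref{ltypes} holds. Then $p^x$ must be unbalanced. Proposition \ref{ppert}, with $\bq=\bq^x$ and $\beta_0=2/3$, gives a measure $\nu'$ such that
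$$
\nu'(Q_b(y))/\varphi_b\le2^{b^{2/3}-cb^\beta}\to0\qquad\text{for $\nu'$-almost every }y .
$$
By Lemma \ref{ldens}(c), this contradicts the $\sigma$-finiteness of $\cM$.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}\label{sec6}

Fix a maximizer $p$. Call $(x,b)$ \emph{regular} if $t_i(x,b)\ge t_j(x,b)$ whenever $\chi_i(p)<\chi_j(p)$. For $x\in G_p$ this holds for all large $b$. Put
$$
I_n=\{i:n\le t_i(x,b)\},\qquad \xi_I=\sum_{i\in I}\xi_i,\qquad F_b(x)=\sum_{n\ge1}\xi_{I_n}(x_n).
$$
If $(x,b)$ is regular, each $I_n$ is an initial segment of an adapted ordering. Then \eqref{exi} gives
\begin{equation}\label{eF}
-\log\mu_p(Q_b(x))=\sum_i\theta_iB_i(x,t_i)+F_b(x)=sb+F_b(x)+O(1).
\end{equation}

\begin{lemma}\label{lunif}
Let $p$ be a uniform maximizer, and put $\kappa=\liminf_b2^{sb}\varphi_b$. If $\kappa<\infty$, then $\cM^\varphi(G_p)\asymp\kappa$. If $\kappa=\infty$, then $\cM^\varphi$ is not $\sigma$-finite. In particular $\cM^s(G_p)>0$.
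\end{lemma}

\begin{proof}
Here $F_b=0$. By \eqref{eF}, $\limsup_b\mu_p(Q_b(x))/\varphi_b\asymp1/\kappa$ on $G_p$. Since $\mu_p(G_p)=1$, we can apply Lemma \ref{ldens}(b),(c).
\end{proof}

For a resonant maximizer, $F_b$ is typically of order $b^{1/4}$, but a small change of measure reduces it to about $b^{1/5}$.

\begin{lemma}\label{lres}
Let $p$ be a resonant maximizer.
\begin{enumerate}[\upshape(a)]
\item There is $c>0$ such that, for all large $b$, the set of $x$ with $\mu_p(Q_b(x))\ge2^{-sb+cb^{1/4}}$ has $\mu_p$-measure at least $c$.
\item There is a probability measure $\nu'$ with $\nu'(Q_b(x))\le2^{-sb+O(b^{1/5}\log^2b)}$ for $\nu'$-almost every $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $T_i=b/\chi_i(p)$ and $\Delta=\max_i|t_i(x,b)-T_i|$. Let $N_b$ be the number of $n$ with $\xi_{I_n}\not\equiv0$. If $n$ is at distance more than $\Delta$ from every $T_i$, then $I_n=\{i:n\le T_i\}$, and $\xi_{I_n}\equiv0$ by resonance. So
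\begin{equation}\label{eN}
N_b\le m(2\Delta+1).
\end{equation}

(a) We work under $\mu_p$. The set $I_n$ is determined by $x_1,\dots,x_{n-1}$, and each $\xi_I$ has mean zero. So $F_b$ is the final value of a martingale with bounded increments. We get $\EE F_b=0$ and $\EE F_b^2\asymp\EE N_b$, and Burkholder's inequality gives $\EE F_b^4\le C\,\EE N_b^2$. By Hoeffding's inequality $\EE\Delta^2=O(b)$, so $\EE N_b^2=O(b)$ by \eqref{eN}.

If $i\ne j$ and $T_i=T_j$, then
$$
t_i-t_j=\frac{B_j(x,\lfloor T_i\rfloor)-B_i(x,\lfloor T_i\rfloor)}{\chi_i(p)}+o(\sqrt b)\quad\text{in probability}.
$$
The function $\chi_j-\chi_i$ has mean zero and is not identically zero, so $(t_i-t_j)/\sqrt b$ has a non-degenerate normal limit. Hence, for some $c_1>0$ and with probability at least $1/2$, the $t_i$ differ pairwise by at least $c_1\sqrt b$. On this event the non-empty sets $I_n$ form a chain of length $m$, and each member occurs at least $c_1\sqrt b$ times. Some member $I$ has $\xi_I\not\equiv0$, since $p$ is not uniform. Thus $\EE N_b\ge c_1\sqrt b/2$.

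We now have $\EE F_b^2\asymp b^{1/2}$ and $\EE F_b^4=O(b)$. H\"older's inequality gives $\EE|F_b|\ge c_2b^{1/4}$, and the negative part of $F_b$ has mean $\frac12\EE|F_b|$. By the Paley--Zygmund inequality, $F_b\le-c_2b^{1/4}/4$ with probability bounded away from zero. Since $(x,b)$ is regular with probability tending to one, (a) follows from \eqref{eF}.

(b) Let $U_k=((k-1)^5,k^5]$. Let $A_k$ be the event that, for every digit $l$,
\begin{itemize}
\item the number of occurrences of $l$ in $U_k$ is within $\#\cD$ of $p(l)\,\#U_k$, and
\item the number of occurrences of $l$ in every subinterval of $U_k$, of length $r$ say, is within $\sqrt r\log k$ of $p(l)r$.
\end{itemize}
By Stirling's formula the first condition has $\mu_p$-probability at least a fixed negative power of $k$. By Hoeffding's inequality the second fails with probability smaller than any power of $k$. So $\mu_p(A_k)\ge k^{-C}$ for $k\ge k_0$. Let $\nu'$ make the blocks $U_k$ independent, with law $\mu_p$ conditioned on $A_k$ for $k\ge k_0$, and law $\mu_p$ for $k<k_0$.

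Only $O(b^{1/5})$ blocks matter at level $b$, so $\nu'(Q)\le2^{O(b^{1/5}\log b)}\mu_p(Q)$ for $Q\in\cQ_b$. Let $x\in\bigcap_{k\ge k_0}A_k$. In an interval of length $r$ within these blocks, the digit counts of $x$ differ from $rp$ by
$$
O\big(b^{1/5}+\min(r,b^{4/5})^{1/2}\log b\big).
$$
This first gives $\Delta=O(b^{2/5}\log b)$, so $(x,b)$ is regular for large $b$. By \eqref{eN}, $F_b$ is a sum of mean-zero functions of the digits over at most $m$ intervals of length $O(b^{2/5}\log b)$. The same bound then gives $F_b=O(b^{1/5}\log^2b)$. Now use \eqref{eF}.
\end{proof}

\begin{lemma}\label{lfinite}
If $\cM=\cM^\varphi$ is finite, then $\cM$-almost every point lies in $G_p$ for some uniform maximizer $p$.
\end{lemma}

\begin{proof}
A permutation of the first $n$ digits maps $\cQ_b$ onto itself for $b>n\chi_+$, so it preserves $\cM$. By de Finetti's theorem, $\cM=\int\mu_p\,d\rho(p)$ for a finite measure $\rho$ on $\cP$. In view of Proposition \ref{pfreq}, we must show that the set of resonant maximizers is $\rho$-null.

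Suppose not. For $\rho$-almost every $p$ we have $\rho(B(p,r))\ge r^{\#\cD}$ for small $r$, as $\cP$ has dimension less than $\#\cD$. Also, by Lemma \ref{ldens}(d), $\rho$-almost every $p$ has the property that
\begin{equation}\label{eup}
\cM(Q_b(x))\le2\varphi_b\quad\text{for all large $b$, for $\mu_p$-almost every }x .
\end{equation}
Fix a resonant maximizer $p$ with both properties. A cube $Q\in\cQ_b$ is a union of cylinders of length $O(b)$. So $\mu_{p'}(Q)\ge c'\mu_p(Q)$ for $|p'-p|\le1/b$ and large $b$. Hence $\cM(Q)\ge c'b^{-\#\cD}\mu_p(Q)$.

For every large $b$, some point of the set in Lemma \ref{lres}(a) satisfies the inequality in \eqref{eup}. Therefore $\varphi_b\ge2^{-sb+cb^{1/4}/2}$ for all large $b$. The measure $\nu'$ of Lemma \ref{lres}(b) then has $\nu'(Q_b(x))/\varphi_b\to0$ almost everywhere. This contradicts Lemma \ref{ldens}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
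By Lemma \ref{ldens}(a) we may work with $\cM^\varphi$. We apply Lemma \ref{lfinite} in case (a) and Proposition \ref{pfreq} in case (b). In both cases $\cM^\varphi$ is carried by the finitely many sets $G_p$ with $p$ a uniform maximizer. Since $\cM^\varphi\ne0$, Lemma \ref{lunif} shows that such a $p$ exists, that $0<\kappa<\infty$, and that $\cM^\varphi(\Sigma)<\infty$. By monotonicity of $\varphi$, $\kappa\asymp\liminf_{r\to0}\varphi(r)/r^s$. Moreover
$$
0<\cM^s(G_p)\le\cM^s(\Sigma)\le\kappa^{-1}\cM^\varphi(\Sigma)<\infty .
$$
If there were an unbalanced maximizer, we could apply Proposition \ref{ppert} to the corresponding constant sequence. By \eqref{econst} and Lemma \ref{ldens}(c), $\cM^s$ would not be $\sigma$-finite. So if $K$ is non-resonant, all its maximizers are uniform, and \ufh\ holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The second assertion follows from Theorem \ref{th1} and Lemma \ref{lnonres}. For carpets the first is \eqref{eQW}; the degenerate carpets excluded in \cite{QW24} are self-similar sets with the open set condition.

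Let $K$ be ordered, with natural ordering $\sigma$. This ordering is adapted to every vector, so \ufh\ implies that $K$ has uniform $\sigma$-fibres. Since $t_1\ge\dots\ge t_m$ always, the vector \eqref{epstar} satisfies $\mu_{p^*}(Q_b(x))\asymp2^{-b\sum_i\vartheta_i}$ for all $x$ and $b$. By Lemma \ref{ldens}, $s=\sum_i\vartheta_i$ and $0<\cH^s(K)<\infty$.
\end{proof}

The last paragraph and Theorem \ref{th1} also show that, for an ordered sponge, \ufh\ is equivalent to \eqref{eunif} for the natural ordering.

\begin{proof}[Proof of Theorem \ref{th2}]
If \ufh\ holds, then $\cH^s(K)>0$ by Lemma \ref{lunif}. By Theorem \ref{th1}, this measure is finite whenever it is $\sigma$-finite.

If \ufh\ fails, there is an unbalanced maximizer $p$. Apply Proposition \ref{ppert} to the constant sequence $p$, with $\beta_0$ larger than the given exponent. By \eqref{econst} and Lemma \ref{ldens}(c), $K$ is not $\sigma$-finite for the stated gauge, and hence not for $\cH^s$.
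\end{proof}

\section{An example: proof of Theorem \ref{th3}}\label{sec7}

Cut the first axis into halves, and each of the other two into $[0,\frac14]$, $[\frac14,\frac34]$ and $[\frac34,1]$. Let $K\subset\mathbb R^3$ be generated by the four maps
$$
\begin{aligned}
(y_1,y_2,y_3)&\mapsto\Big(\frac{y_1}2,\ \frac{y_2}4+e,\ \frac{y_3}2+\frac14\Big),\\
(y_1,y_2,y_3)&\mapsto\Big(\frac{y_1}2+\frac12,\ \frac{y_2}2+\frac14,\ \frac{y_3}4+e\Big),
\end{aligned}
\qquad e\in\{0,\tfrac34\}.
$$
We call the first two digits \emph{left} and the other two \emph{right}. Let $p$ be the uniform vector and $\mu=\mu_p$. Then $\chi_1(p)=1$, $\chi_2(p)=\chi_3(p)=3/2$, $H_{\{1\}}(p)=1$ and $H_{\{1,2,3\}}(p)=2$. So $g(p)=5/3$, and $\dimh K\ge5/3$ by Proposition \ref{pdim}. We show that $\cH^{5/3}(K)=0$.

For $x\in\Sigma$ let $W_n$ be the number of left digits minus the number of right digits among $x_1,\dots,x_n$. Under $\mu$ this is a simple random walk. We have
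$$
B_1(x,n)=n,\qquad B_2(x,n)=\frac{3n+W_n}2,\qquad B_3(x,n)=\frac{3n-W_n}2 .
$$
In particular $t_1=b\ge t_2,t_3$. Given its first entry, a left digit has two equally likely second entries and only one third entry. For a right digit it is the other way round. Therefore
$$
-\log\mu(Q_b(x))=b+\frac{t_2+W_{t_2}}2+\frac{t_3-W_{t_3}}2 .
$$
The last two terms equal $\frac13(B_2(x,t_2)+W_{t_2})$ and $\frac13(B_3(x,t_3)-W_{t_3})$. Hence
\begin{equation}\label{eex}
\frac{\mu(Q_b(x))}{2^{-5b/3}}\asymp2^{R_b(x)/3},\qquad\text{where } R_b(x)=W_{t_3(x,b)}-W_{t_2(x,b)} .
\end{equation}

\begin{lemma}\label{lex}
We have $\limsup_bR_b(x)\ge0$ for every $x\in\Sigma$, and $\limsup_bR_b(x)=\infty$ for $\mu$-almost every $x$.
\end{lemma}

\begin{proof}
If $W_n=0$, then $t_2=t_3=n$ at the level $b=3n/2$, and $R_b=0$. So for the first claim we may assume that $W_n$ eventually has constant sign.

Suppose that it is eventually positive. There are infinitely many $n$ with $0<W_n=\min_{k\ge n}W_k$. For such $n$ take $b=B_2(x,n)$. Then $t_2=n<t_3$, so $R_b\ge0$. If $W_n$ is eventually negative, take $n$ with $0>W_n=\max_{k\ge n}W_k$ and $b=B_3(x,n)$. Then $t_3=n<t_2$, and again $R_b\ge0$.

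For the second claim fix $M\in\mathbb N$. By recurrence and the strong Markov property, almost surely there are infinitely many $n$ such that $W_n=M$ and the next $M$ digits are all left. For such $n$ take $b=B_2(x,n)=B_3(x,n)+M$. Each left digit increases $B_3$ by one. So $t_2=n$, $t_3=n+M$ and $R_b=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Put $\Theta(x)=\limsup_b\mu(Q_b(x))2^{5b/3}$. By \eqref{eex} and Lemma \ref{lex}, there is $c>0$ such that $\Theta\ge c$ everywhere, and $\Theta=\infty$ outside a $\mu$-null Borel set $E$. Lemma \ref{ldens}(b) gives
$$
\cM^{5/3}(E)\le\mu(E)/c=0,\qquad \cM^{5/3}(\Sigma\setminus E)\le1/\lambda\quad\text{for every }\lambda>0 .
$$
Thus $\cH^{5/3}(K)=0$, $\dimh K=5/3$, and $p$ is a maximizer.

For $d=3+k$ take $K\times[0,1]^k$, which is a \bara\ sponge if the new axes are cut into halves. The uniform vector has $g=5/3+k$, while $\cH^{5/3+k}(K\times[0,1]^k)\le C\cH^{5/3}(K)=0$.
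\end{proof}

\begin{remark}
In this example $\xi_1\equiv0$, and $\xi_2=-\xi_3$ equals $1/3$ on left digits and $-1/3$ on right digits. So $p$ is resonant, in agreement with Theorem \ref{th2}. By Theorem \ref{th1}(a), no gauge gives this sponge positive and finite measure.
\end{remark}

\end{document}
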